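\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{\emph{#2}}\end{equation}}

\title{Triangle-free graphs with no induced odd subdivision of $K_4$ have bounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdivision of $K_4$ is odd if the four cycles arising from the triangles of $K_4$ have odd length. Catlin proved that graphs with no such subgraph are 3-colorable. We prove an induced counterpart: triangle-free graphs with no induced odd subdivision of $K_4$ have bounded chromatic number. We also show that every graph with large chromatic number and no cycle of length three or five has $K_4$ as a t-minor. This gives a short new proof that t-perfect graphs have bounded chromatic number.
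\end{abstract}

\section{Introduction}

We work with finite graphs without loops or parallel edges. Let $G$ be a graph and $X\subseteq V(G)$. We write $G|X$ for the subgraph induced on $X$ and $\chi(X)$ for its chromatic number, and we call $X$ \emph{connected} if $G|X$ is non-null and connected. The set of vertices with a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. The distance $d(\cdot,\cdot)$ between vertices or sets is measured in $G$, and the \emph{ball} $B(v,r)$ is the set of vertices at distance at most $r$ from $v$. Paths are always induced, and the \emph{length} of a path is its number of edges. A \emph{hole} is an induced cycle with at least four vertices. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$.

In a subdivision of $K_4$, the six paths that replace the edges are the \emph{branches}, and the four cycles that replace the triangles are the \emph{faces}. An \emph{odd $K_4$} is a subdivision of $K_4$ in which every face has odd length. Each branch lies in two faces, so if three faces are odd then so is the fourth.

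Dirac \cite{dirac} showed that every graph that is not 3-colorable has a subdivision of $K_4$ as a subgraph. This has been strengthened in two directions. The first controls parity.

\begin{theorem}[\cite{catlin}]\label{catlin}
Every graph with no odd $K_4$ as a subgraph is 3-colorable.
\end{theorem}

Zang \cite{zang} and Thomassen \cite{thomassen} later showed that one can even ask for six odd branches. The second direction asks for an induced subdivision. Scott (see \cite{leveque}) proved that graphs containing no subdivision of $K_4$ have bounded chromatic number. Explicit bounds were given by Le \cite{le}, and recently by Cui and Lan \cite{cui} in the diamond-free case. For triangle-free graphs, Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c found the exact answer.

\begin{theorem}[\cite{clsstv}]\label{isk}
Every triangle-free graph that contains no subdivision of $K_4$ is 3-colorable.
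\end{theorem}

Our main result combines the two directions.

\begin{theorem}\label{main}
There is a constant $c$ such that every triangle-free graph that contains no odd $K_4$ is $c$-colorable.
\end{theorem}

The class in Theorem~\ref{main} is much larger than the class in Theorem~\ref{isk}. It includes all bipartite graphs, and hence a subdivision of every graph. So the decomposition theorems of \cite{clsstv,leveque} do not apply to it. Neither do the general results on classes that exclude the subdivisions of a fixed graph \cite{burling,css} or a fixed induced minor \cite{himw}. On the other hand, our constant is very large, so we do not recover the bound 3 of Theorem~\ref{isk}. We have also not been able to allow triangles.

If 5-cycles are excluded too, we find a more special subdivision. Following \cite{gerards}, an odd $K_4$ is \emph{good} if two branches with no common end have length one and the other four have even length. Otherwise it is \emph{bad}. Note that an odd $K_4$ is bad if the three branches of some face all have length at least two.

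\begin{theorem}\label{seven}
There is a constant $c$ such that every graph that has no cycle of length three or five and contains no bad odd $K_4$ is $c$-colorable.
\end{theorem}

A \emph{t-contraction} contracts all edges incident with a vertex whose neighbors are pairwise non-adjacent. A \emph{t-minor} is a graph obtained by vertex deletions and t-contractions. Chudnovsky, Cook, Davies, Oum and Tan \cite{tperfect} settled a long-standing problem by proving that t-perfect graphs (defined in Section~5) have bounded chromatic number. To do so, they found some odd wheel as a t-minor in graphs with large chromatic number and no short odd cycle. Theorem~\ref{seven} shows that the smallest odd wheel can always be found, and it implies their theorem with a worse constant.

\begin{corollary}\label{tminor}
Graphs with no cycle of length three or five and no $K_4$ t-minor have bounded chromatic number. Consequently, so do t-perfect graphs.
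\end{corollary}

As in the work of Scott \cite{scott}, we first bound the chromatic number of balls and then treat graphs in which all balls have small chromatic number. The second step is the following.

\begin{theorem}\label{local}
For every $\tau\geq 2$ there exists $c$ with the following property. If $G$ is triangle-free, every ball of radius $10$ in $G$ has chromatic number at most $\tau$, and $\chi(G)>c$, then $G$ contains a bad odd $K_4$.
\end{theorem}

Let us sketch the argument. To bound balls, we study a set $Z$ that lies below a connected bipartite structure, which we call a canopy. An odd hole in $Z$ extends to an odd $K_4$ if it has length five, or if $G$ has no 5-cycles at all. One step here is a parity version of the rerouting argument in \cite{le}.

To prove Theorem~\ref{local}, we grow a long path in the manner of Gy\'arf\'as \cite{gyarfas}, inserting places where its parity can be switched. This resembles the arithmetic ropes of \cite{tperfect}; see also \cite{residues}. The new feature is that the path carries marked vertices that are far from its other parts. We then join the marked vertices twice, through two nested breadth-first searches, in the spirit of \cite{kpr}. One search closes the path into a hole. The other runs in a thin neighborhood of a level of the first, and supplies the fourth vertex of degree three.

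Canopies are treated in Section~2 and ropes in Section~3. Section~4 proves Theorem~\ref{local}, and Section~5 derives Theorems~\ref{main} and~\ref{seven} and Corollary~\ref{tminor}.

We end the introduction with a standard lemma, essentially Lemma~16 of \cite{clsstv}. A \emph{tripod} on three vertices $k_1,k_2,k_3$, not necessarily distinct, consists of a \emph{center} $x$ and paths $P_i$ from $x$ to $k_i$, possibly of length zero, such that the sets $V(P_i)\setminus\{x\}$ are pairwise anticomplete.

\begin{lemma}\label{tripod}
If $G$ is triangle-free, $K\subseteq V(G)$ is connected and $k_1,k_2,k_3\in K$, then $G|K$ contains a tripod on $k_1,k_2,k_3$.
\end{lemma}

\begin{proof}
Let $P$ be a path of $G|K$ from $k_1$ to $k_2$. If $k_3\in V(P)$, take $x=k_3$. Otherwise take a shortest path of $G|K$ from $k_3$ to a vertex $y$ with a neighbor in $P$. If $y$ has only one neighbor in $P$, let $x$ be this neighbor. If it has several, then the first and the last are non-adjacent. We delete the vertices of $P$ between them and take $x=y$.
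\end{proof}

\section{Canopies}

Let $Z\subseteq V(G)$. A \emph{canopy} over $Z$ is a triple $(T,W,U)$ of pairwise disjoint subsets of $V(G)\setminus Z$ such that
\begin{itemize}
\item every vertex of $Z$ has a neighbor in $U$, and every vertex of $U$ has a neighbor in $W$;
\item either $T$ is connected and every vertex of $W$ has a neighbor in $T$, or $T=\emptyset$ and $|W|=1$;
\item $Z$ is anticomplete to $T\cup W$, and $U$ is anticomplete to $T$; and
\item $G|(T\cup W\cup U)$ has a bipartition in which $U$ lies on one side.
\end{itemize}
In particular, $U$ is stable, and $T\cup W'$ is connected for every non-empty $W'\subseteq W$. An edge is \emph{low} if both its ends are in $Z$. If we add $Z$ to the side of the bipartition opposite to $U$, then only the low edges fail to join the two sides. Hence a cycle of $G|(Z\cup U\cup W\cup T)$ is odd if and only if it has an odd number of low edges.

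\begin{lemma}\label{link}
Let $G$ be triangle-free, let $(T,W,U)$ be a canopy over $Z$, and let $u_1,u_2,u_3\in U$ be distinct. Let $C$ be a hole of $G|(Z\cup\{u_1,u_2,u_3\})$. Suppose that
\begin{itemize}
\item for each $i$, either $u_i\in V(C)$, and we put $a_i=u_i$, or $u_i$ has a unique neighbor $a_i$ in $C$;
\item $a_1,a_2,a_3$ are distinct and divide $C$ into three arcs, each with an odd number of low edges; and
\item there is a set $W'\subseteq W$ in which each $u_i$ has a neighbor, and exactly one if $u_i\in V(C)$.
\end{itemize}
Then $G$ contains an odd $K_4$ in which these three arcs are branches.
\end{lemma}

\begin{proof}
The set $K=T\cup W'\cup(\{u_1,u_2,u_3\}\setminus V(C))$ is connected. There are exactly three edges between $K$ and $C$, one at each $a_i$. By Lemma~\ref{tripod}, $G|K$ contains a tripod on their ends in $K$. Together with $C$, it induces a subdivision of $K_4$. The low edges of a face through the center of the tripod are those of one arc, so these three faces are odd.
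\end{proof}

\begin{lemma}\label{bipartite}
Let $G$ have no cycle of length three or five, and suppose that $G$ contains no bad odd $K_4$. If there is a canopy over $Z$, then $G|Z$ is bipartite.
\end{lemma}

\begin{proof}
Let $(T,W,U)$ be a canopy, and suppose that $G|Z$ has an odd hole $C_0$. Assume first that no vertex of $U$ has two neighbors in $C_0$. Choose three consecutive vertices of $C_0$ and a neighbor in $U$ of each. Lemma~\ref{link}, with $W'=W$, gives an odd $K_4$ in which two branches of length one have a common end. It is bad, a contradiction.

So some vertex of $U$ has at least two neighbors in $C_0$. They divide $C_0$ into paths, and one of these paths is odd. Thus there are an odd path $P=p_0-\cdots-p_n$ in $G|Z$ and a vertex $u\in U$ whose neighbors in $P$ are exactly $p_0$ and $p_n$. Choose $P$ and $u$ with $n$ minimum. Then $n\geq 5$. By minimality, if a vertex of $U$ has a neighbor in the interior of $P$, then the indices of all its neighbors in $P$ have the same parity.

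Let $v,w\in U$ be adjacent to $p_1$ and $p_{n-1}$, respectively. The neighbors of $v$ in $P$ have odd indices, and those of $w$ have even indices. Moreover, $v$ is non-adjacent to $p_n$, because otherwise $v-p_1-p_0-u-p_n-v$ is a 5-cycle. In the same way $w$ is non-adjacent to $p_0$.

Let $j$ be the largest index of a neighbor of $v$, so that $j\leq n-2$. Let $k$ be the least index greater than $j$ of a neighbor of $w$. Start with the hole formed by $P$ and $u$. If $j>1$, replace $p_2,\ldots,p_{j-1}$ by $v$. If $k<n-1$, replace $p_{k+1},\ldots,p_{n-2}$ by $w$. The result is a hole $C$. Either $v\in V(C)$ or its only neighbor in $C$ is $p_1$, and either $w\in V(C)$ or its only neighbor in $C$ is $p_{n-1}$. The three arcs determined by $u,v,w$ have $1$, $k-j$ and $1$ low edges, and these numbers are odd. Each arc has length at least two, since $n\geq5$.

No vertex of $W$ is adjacent to both $u$ and $v$, since it would form a 5-cycle with $u,p_0,p_1,v$. Likewise, none is adjacent to both $u$ and $w$. Let $W'\subseteq W$ consist of a neighbor of $u$, together with a common neighbor of $v$ and $w$ if there is one, and one neighbor of each otherwise. Each of $u,v,w$ has exactly one neighbor in $W'$. Now Lemma~\ref{link} gives a bad odd $K_4$, a contradiction.
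\end{proof}

\begin{lemma}\label{five}
Let $G$ be a triangle-free graph that contains no odd $K_4$. If there is a canopy over $Z$, then $G|Z$ has no cycle of length five.
\end{lemma}

\begin{proof}
Let $(T,W,U)$ be a canopy, and suppose that $C=c_0-\cdots-c_4-c_0$ is a 5-cycle in $G|Z$, with indices read modulo 5. It is a hole. Let $X_i$ be the set of vertices of $U$ whose only neighbor in $C$ is $c_i$. Let $Y_i$ be the set of those whose neighbors in $C$ are $c_{i-1}$ and $c_{i+1}$. Since $G$ is triangle-free, every neighbor of $c_i$ in $U$ lies in $X_i\cup Y_{i-1}\cup Y_{i+1}$. For $u\in U$, let $W(u)$ be its set of neighbors in $W$.

\claim{f1}{For every $i$, one of $X_i,Y_i$ is empty.}

Suppose that $v\in X_0$ and $u\in Y_0$. Take a path $R$ from $u$ to $v$ with interior in $T\cup W$; it is even. Then $V(C)\cup V(R)$ induces a subdivision of $K_4$ whose vertices of degree three are $u,c_0,c_1,c_4$. All six branches are odd, a contradiction. This proves \eqref{f1}.

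\claim{f2}{If $u\in Y_i$, $v\in X_{i+2}\cup Y_{i+1}$ and $w\in X_{i-2}\cup Y_{i-1}$, then $W(v)$ and $W(w)$ are disjoint subsets of $W(u)$.}

Let $i=0$. On the hole $u-c_1-c_2-c_3-c_4-u$, the only neighbor of $v$ is $c_2$ and the only neighbor of $w$ is $c_3$. Each of the three arcs has one low edge. Suppose that the claim fails. Then there is a set $W'\subseteq W$ that meets $W(v)$ and $W(w)$ and has at most one vertex in $W(u)$: take a common neighbor of $v$ and $w$, or neighbors of $v$ and $w$ that are not both adjacent to $u$. If $W'$ misses $W(u)$, add one vertex of $W(u)$ to it. Lemma~\ref{link} now gives an odd $K_4$, a contradiction. This proves \eqref{f2}.

\bigskip

If every $Y_i$ is empty, then Lemma~\ref{link} applies to $C$ and to vertices of $X_0,X_1,X_2$, a contradiction. So we may choose $u\in Y_0\cup\cdots\cup Y_4$ with $|W(u)|$ minimum, say $u\in Y_0$. By \eqref{f1}, $c_0$ has a neighbor $t\in Y_1\cup Y_4$, and by symmetry we may take $t\in Y_1$. If $X_3\cup Y_4\neq\emptyset$, then \eqref{f2} shows that $W(t)$ is a proper subset of $W(u)$, contrary to the choice of $u$. Hence $c_3$ has a neighbor $s\in Y_2$.

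By \eqref{f2} with $i=1$, the sets $W(s)$ and $W(u)$ are disjoint subsets of $W(t)$. Let $g\in W(u)$. The subgraph induced on $\{c_0,c_1,c_3,c_4,s,t,u,g\}$ is the union of the cycle $c_0-c_1-u-c_4-c_0$ and the paths $c_1-s-c_3-c_4$ and $c_0-t-g-u$. This is a subdivision of $K_4$ with six odd branches, a contradiction.
\end{proof}

\begin{lemma}\label{balls}
For every $\sigma\geq 1$ there exists $\tau\geq2$ with the following property. Let $G$ be triangle-free, and suppose that $\chi(Z)\leq\sigma$ whenever there is a canopy over $Z$. Then every ball of radius $10$ in $G$ has chromatic number at most $\tau$.
\end{lemma}

\begin{proof}
Put $b_0=b_1=1$, and $b_k=\sigma b_0b_1\cdots b_{k-1}$ for $k\geq2$. Let $x\in V(G)$, and let $L_k$ be the set of vertices at distance $k$ from $x$. We show by induction that $\chi(L_k)\leq b_k$, so that $\tau=b_0+\cdots+b_{10}$ will do. The cases $k\leq1$ are clear.

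Let $k\geq2$, and color each $L_i$ with $i<k$ properly with $b_i$ colors. For every $z\in L_k$, fix a shortest path from $x$ to $z$ and record the colors of its first $k$ vertices. Let $Z$ be the set of vertices of $L_k$ with a given record, and assume $Z\neq\emptyset$. Let $A_i$ be the set of vertices of $L_i$ on their paths. Each $A_i$ with $i<k$ is stable, so $(A_0\cup\cdots\cup A_{k-3},A_{k-2},A_{k-1})$ is a canopy over $Z$. Thus $\chi(Z)\leq\sigma$, and summing over the records gives $\chi(L_k)\leq b_k$.
\end{proof}

\section{Ropes}

We start with a standard tool from the series of papers that includes \cite{css,residues}.

\begin{lemma}\label{order}
Let $X\subseteq V(G)$ be partitioned into linearly ordered classes, each of chromatic number at most $\tau$. Let $b\geq0$ and $\chi(X)\geq b+\tau+2$. Then there are adjacent $z,z'\in X$ and a connected set $K_1\subseteq X$ with $\chi(K_1)>b$, such that $z$ has a neighbor in $K_1$ and every vertex of $K_1$ is in a later class than both $z$ and $z'$.
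\end{lemma}

\begin{proof}
Call $z\in X$ \emph{useful} if it has a neighbor in a connected set of chromatic number more than $b$ that lies in the classes after that of $z$. Suppose that some connected set $N$ of non-useful vertices has $\chi(N)>b+\tau$. Delete from $N$ the first class that meets it. Some component of what remains has chromatic number more than $b$, and a deleted vertex has a neighbor in it. That vertex is useful, a contradiction.

So the non-useful vertices have chromatic number at most $b+\tau$, and hence two useful vertices are adjacent. Name them $z,z'$ so that the class of $z'$ is not later than that of $z$.
\end{proof}

For the rest of this section, $G$ is triangle-free, every ball of radius $10$ in $G$ has chromatic number at most $\tau\geq2$, and $Z\subseteq V(G)$ is fixed. A vertex $z\in Z$ is \emph{clear} of a set $A$ if $d(z,a)\geq3$ for all $a\in A\cap Z$ and $d(z,a)\geq4$ for all $a\in A\setminus Z$.

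A \emph{rope} over $Z$ with $n$ \emph{knots} is a sequence $J_1,I_1,J_2,\ldots,I_{n-1},J_n$ of pairwise disjoint subsets of $N[Z]$, together with vertices $p_i,q_i,z_i\in J_i$ for $1\leq i\leq n$, such that
\begin{itemize}
\item each $J_i$ is connected;
\item every edge between two sets of the sequence joins $I_i$ to $q_i$ or to $p_{i+1}$, for some $i$;
\item for each $i<n$, there are both an odd and an even path from $q_i$ to $p_{i+1}$ with interior in $I_i$; and
\item $z_1,\ldots,z_n$ belong to $Z$ and are pairwise at distance at least $11$, and $z_i$ is clear of every set of the sequence other than $J_i$.
\end{itemize}

We build a rope one set at a time. A \emph{position} is a triple $(A,q,K)$ in which $q\in A\subseteq V(G)$, the set $K\subseteq Z\setminus A$ is connected, and $q$ is the only vertex of $A$ with a neighbor in $K$. We require that $q$ does have such a neighbor. Let $K^*$ be the set of vertices of $K$ that are clear of $A$. The \emph{weight} of the position is $\chi(K^*)$.

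A set $S$ \emph{extends} $(A,q,K)$ to a position $(A\cup S,q',K')$ if $q$ and $q'$ are distinct vertices of $S$, $K'\subseteq K$, and
\[
S\subseteq\{q\}\cup K\cup N(K^*).
\]
Every vertex of $N(K^*)$ is at distance at least two from $A$. So in this situation $S\setminus\{q\}$ is disjoint from $A$ and anticomplete to $A\setminus\{q\}$.

\begin{lemma}\label{knot}
Let $c\geq0$, and let $(A,q,K)$ be a position of weight more than $c+2\tau$. Then some connected set $S$ extends it to a position $(A\cup S,q',K')$ of weight more than $c$, and some $z\in S\cap K^*$ satisfies $d(z,K')\geq11$.
\end{lemma}

\begin{proof}
Let $K_1\subseteq K^*$ be connected with $\chi(K_1)>c+2\tau$. Note that $d(q,K_1)\geq3$. Follow a path of $G|(K\cup\{q\})$ from $q$ to $K_1$ until it first reaches a vertex $x$ with $d(x,K_1)=2$, and let $P$ be the part traversed. Let $x-y-z$ be a path with $z\in K_1$.

Choose a connected set $K'\subseteq K_1\setminus B(z,10)$ with $\chi(K')>c+\tau$. Follow a path of $G|K_1$ from $z$ to $K'$ until it first reaches a vertex $x'$ with $d(x',K')=2$, and let $P'$ be the part traversed. Let $q'$ be a neighbor of $x'$ that has a neighbor in $K'$. Put $S=V(P)\cup V(P')\cup\{y,q'\}$.

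The set $S$ is connected and is included in $\{q\}\cup K\cup N(K^*)$. Every vertex of $S\setminus\{x',q'\}$ is at distance at least three from $K'$, and $d(y,K')\geq10$. So $(A\cup S,q',K')$ is a position. Only $q$, $y$ and $q'$ can belong to $S\setminus Z$, and so every vertex of $K'\setminus B(q',3)$ is clear of $A\cup S$. The weight is therefore more than $c$.
\end{proof}

\begin{lemma}\label{switch}
Let $c\geq0$, and let $(A,q,K)$ be a position of weight at least $10c+18\tau+52$. Then some set $S$ extends it to a position $(A\cup S,q',K')$ of weight more than $c$, such that $q,q'$ are non-adjacent and $G|S$ has both an odd and an even path from $q$ to $q'$.
\end{lemma}

\begin{proof}
By a \emph{geodesic} we mean a shortest path of $G|(K\cup\{q\})$ from $q$ to some vertex. The \emph{levels} are the sets of vertices at a given distance from $q$ in this graph. The \emph{shadow} of a geodesic $Q$ is the set of vertices of $K^*$ at distance at most two from $Q$ in $G$. Put $c_1=2c+4\tau+12$.

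In each of two cases we define a number $b$, a set $X\subseteq K^*$ partitioned into ordered classes, and a path $R(z)$ from $q$ to $z$ for each $z\in X$. The neighbor of $z$ in $R(z)$ is denoted by $u(z)$. They will satisfy the following.

\claim{s1}{Every class has chromatic number at most $\tau$, and $\chi(X)\geq b+\tau+2$. The lengths of the paths $R(z)$ all have the same parity. No vertex of $R(z)$ other than $z$ is in $X$. Among these vertices only $u(z)$ has neighbors in $X$, and it has none in a class later than that of $z$.}

\emph{Case 1: the shadow of some geodesic $Q=x_0-x_1-\cdots-x_s$, where $x_0=q$, has chromatic number at least $c_1$.}

The set $K\cap N[\{x_t\}]$ induces a bipartite graph and lies in levels $t-1,t,t+1$. Two such sets are anticomplete if their indices differ by at least four. Hence $\chi(K\cap N[V(Q)])\leq8$, and the vertices of $K^*$ at distance exactly two from $Q$ have chromatic number at least $c_1-8$.

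For such a vertex $z$, let $t(z)$ be the least $t$ with $d(z,x_t)=2$. Let $u(z)$ be a common neighbor of $z$ and $x_{t(z)}$, and let $R(z)$ be $x_0-\cdots-x_{t(z)}-u(z)-z$. This is an induced path by the choice of $t(z)$. Fixing the parity of $t(z)$, we obtain a set $X$ with $\chi(X)\geq(c_1-8)/2=c+2\tau+2$. Partition and order $X$ by the value of $t(z)$. Each class lies in a ball of radius two, and \eqref{s1} holds with $b=c+\tau$.

\medskip

\emph{Case 2: the shadow of every geodesic has chromatic number less than $c_1$.}

Non-consecutive levels are anticomplete. So some level meets $K^*$ in a set $X$ with $\chi(X)\geq\chi(K^*)/2\geq5c+9\tau+26$. Order the vertices of the previous level arbitrarily. For $z\in X$, let $u(z)$ be its first neighbor there, and let $R(z)$ be a geodesic to $z$ through $u(z)$. Partition and order $X$ according to $u(z)$. The classes are stable, and \eqref{s1} holds with $b=c+2c_1=5c+8\tau+24$.

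\medskip

In either case, let $z,z',K_1$ be given by Lemma~\ref{order}, and put $S=V(R(z))\cup V(R(z'))$. Then $S\subseteq\{q\}\cup K\cup N(K^*)$. By \eqref{s1}, $S\setminus\{z,z'\}$ is anticomplete to $K_1$.

\claim{s2}{There is a connected set $K_2\subseteq K_1$ with $\chi(K_2)>c$ whose vertices are all clear of $A\cup S$.}

All vertices of $K_1$ are clear of $A$. In Case 1 they are at distance at least three from every $x_t$ with $t\leq\max\{t(z),t(z')\}$. The other vertices of $S$ lie in $B(z,2)$. So those that are not clear of $S$ lie in $B(z,5)$, and have chromatic number at most $\tau$. In Case 2 we have $S\setminus\{q\}\subseteq Z$. So those that are not clear of $S$ lie in the shadows of $R(z)$ and $R(z')$, and have chromatic number less than $2c_1$. Since $\chi(K_1)>b$, this proves \eqref{s2}.

\bigskip

As $G$ is triangle-free, $z$ is non-adjacent to $u(z')$ and $z'$ is non-adjacent to $u(z)$. By \eqref{s1}, we therefore obtain paths by appending $z$ to $R(z')$ and by appending $z'$ to $R(z)$. So for each $q'\in\{z,z'\}$, the graph $G|S$ has an odd and an even path from $q$ to $q'$. Also $q'$ is non-adjacent to $q$, because $q'\in K^*$.

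Let $y_0-y_1-\cdots-y_h$ be a shortest path of $G|(K_1\cup\{z\})$ from $y_0=z$ to $K_2$. Let $p$ be maximum such that $y_p$ is adjacent to $z'$. Then $p\neq1$, since $G$ is triangle-free.
\begin{itemize}
\item If $p=0$, put $q'=z$ and $K'=K_2\cup\{y_1,\ldots,y_h\}$.
\item If $p\geq2$, put $q'=z'$ and $K'=K_2\cup\{y_p,\ldots,y_h\}$.
\end{itemize}
In both cases $K'$ is a connected subset of $K_1$, and $q'$ is the only one of $z,z'$ with a neighbor in $K'$. Thus $(A\cup S,q',K')$ is a position, and its weight is at least $\chi(K_2)>c$.
\end{proof}

\begin{lemma}\label{rope}
For every $n$ there exists $c$, depending only on $n$ and $\tau$, such that if $\chi(Z)>c$ then there is a rope over $Z$ with $n$ knots.
\end{lemma}

\begin{proof}
Let $q$ be a vertex of a component of $G|Z$ with maximum chromatic number. Delete $q$ from this component, and let $K$ be the vertex set of a component of the rest with maximum chromatic number. Then $(\{q\},q,K)$ is a position of weight at least $\chi(Z)-1-\tau$.

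If $c$ is large enough, we can apply Lemmas~\ref{knot} and~\ref{switch} alternately, the first $n$ times and the second $n-1$ times. Let $J_i,p_i,q_i,z_i$ be the set $S$ and the vertices $q,q',z$ in the $i$th application of Lemma~\ref{knot}. Let $I_i$ be $S\setminus\{q,q'\}$ in the $i$th application of Lemma~\ref{switch}.

Each new set $S$ meets the earlier ones only in its vertex $q$, and $S\setminus\{q\}$ has no other neighbor in them. Also $q_i$ is non-adjacent to $p_{i+1}$. This gives the first three conditions in the definition of a rope. By Lemma~\ref{knot}, $z_i$ is clear of all sets before $J_i$. If $K'$ is the set obtained together with $J_i$, then $d(z_i,K')\geq11$. All sets after $J_i$ lie in $N[K']$, and $z_j\in K'$ for $j>i$. This gives the last condition.
\end{proof}

\section{Closing a Rope}

This section is devoted to the proof of Theorem~\ref{local}. The difficulty is that the paths used to close a rope into a hole may cross the paths leading to the fourth vertex of degree three. We prepare two ways of closing each end. If one of them blocks too many paths, we use it to join those paths, and close the rope with the other.

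\begin{proof}[Proof of Theorem~\ref{local}]
Let $c_0\geq\tau$ satisfy Lemma~\ref{rope} for $n=15$, and let $c=4c_0$. We may assume that $G$ is connected. Choose a vertex $r$, and let $L_i$ be the set of vertices at distance $i$ from $r$. Choose $k$ with $\chi(L_k)\geq\chi(G)/2$, and let $Y$ be the set of vertices at distance at most three from $L_k$.

Some component of $G|Y$ meets $L_k$ in a set of chromatic number $\chi(L_k)$. Choose a vertex $r'$ in this component, and let $M_i$ be the set of vertices at distance $i$ from $r'$ \emph{in $G|Y$}. For some $j$, the set $Z=L_k\cap M_j$ has $\chi(Z)\geq\chi(L_k)/2>c_0$. Since $\chi(Z)>\tau$, both $k$ and $j$ exceed $10$.

For each $z\in Z$, fix a shortest path $o_0(z)-\cdots-o_k(z)$ of $G$ from $z$ to $r$, and a shortest path $v_0(z)-\cdots-v_j(z)$ of $G|Y$ from $z$ to $r'$.

\claim{c1}{For all $z\in Z$ and all $h$, we have $d(o_h(z),Z)=h$ and $d(v_h(z),Z)\geq\min\{h,4\}$.}

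The first statement holds because $o_h(z)\in L_{k-h}$. For the second, a path of length at most three with an end in $Z$ lies in $G|Y$. If its other end is $v_h(z)\in M_{j-h}$, then its length is at least $h$. This proves \eqref{c1}.

\bigskip

By Lemma~\ref{rope} there is a rope $J_1,I_1,\ldots,I_{14},J_{15}$ over $Z$, with vertices $p_i,q_i,z_i$.

\claim{c2}{For each $i$, the set $\{v_1(z_i),v_2(z_i),o_0(z_i),\ldots,o_k(z_i)\}$ is anticomplete to every set of the rope other than $J_i$.}

Let $x$ belong to such a set of the rope, so that $z_i$ is clear of $\{x\}$. Then $x$ is at distance at least two from $z_i$, $v_1(z_i)$ and $o_1(z_i)$. It is also at distance at least two from $v_2(z_i)$ and $o_2(z_i)$: this follows from \eqref{c1} if $x\in Z$, and from $d(x,z_i)\geq4$ otherwise. Finally, $x\in N[Z]$, so \eqref{c1} covers $o_h(z_i)$ for $h\geq3$. This proves \eqref{c2}.

\bigskip

For $f\in\{1,2,14,15\}$, let $B_f=\{o_3(z_f),o_4(z_f)\}$. Since the $z_i$ are pairwise at distance at least $11$, these four sets are pairwise at distance at least three. They are at distance at least seven from $z_3,\ldots,z_{13}$.

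For $3\leq i\leq13$, follow the path $v_3(z_i)-v_4(z_i)-\cdots$ until it first reaches a vertex with a neighbor in some $B_f$, or until it ends at $r'$. Let $D_i$ be the set of vertices traversed. It is disjoint from all four sets $B_f$ and has neighbors in at most one of them. The \emph{type} of $i$ is $f$ if $D_i$ has a neighbor in $B_f$, and is $0$ if there is no such $f$. There are five types and eleven indices, so three indices $\alpha<\beta<\gamma$ have the same type $f$. Put $B_0=\emptyset$ and
\[
D=D_\alpha\cup D_\beta\cup D_\gamma\cup B_f.
\]
This set is connected, through $r'$ if $f=0$ and through $B_f$ otherwise.

Choose $l\in\{1,2\}$ and $m\in\{14,15\}$, both different from $f$. Define
\[
F=J_l\cup J_m\cup\{o_h(z_l),o_h(z_m):0\leq h\leq k\},
\]
and put $J_i'=J_i\cup\{v_1(z_i),v_2(z_i)\}$ for $i\in\{\alpha,\beta,\gamma\}$. These four sets are connected.

\claim{c3}{$D$ is anticomplete to $F$ and to every set of the rope. For $i\in\{\alpha,\beta,\gamma\}$, it is disjoint from $J_i'$, and the only edge between $D$ and $J'_i$ is $v_2(z_i)v_3(z_i)$.}

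By \eqref{c1}, every vertex of $D$ is at distance at least three from $Z$. So $D$ is anticomplete to $N[Z]$, which includes the rope and the vertices $v_1(z_i)$. The vertices of $D$ at distance exactly three from $Z$ are among $v_3(z_\alpha)$, $v_3(z_\beta)$, $v_3(z_\gamma)$ and, if $f\neq0$, $o_3(z_f)$. Since the $z_i$ are far apart, it follows that $v_3(z_i)$ is the only neighbor of $v_2(z_i)$ in $D$. It also follows that $D$ is anticomplete to $\{o_h(z_l),o_h(z_m)\}$ for $h\leq2$.

For $h\in\{3,4\}$, the same holds because $\alpha,\beta,\gamma$ have type $f\notin\{l,m\}$ and $B_f$ is far from $B_l\cup B_m$. Now let $h\geq5$. The level $L_{k-h}$ is anticomplete to $Y$, which includes $D_\alpha\cup D_\beta\cup D_\gamma$. If $h\geq6$, it is also anticomplete to $B_f$. Finally, $o_5(z_l)$ and $o_5(z_m)$ are at distance at least $11-5-4=2$ from $B_f$. This proves \eqref{c3}.

\claim{c4}{The sets $F,J'_\alpha,J'_\beta,J'_\gamma$ and the remaining sets $J_i$ with $l<i<m$ are pairwise anticomplete. For $l\leq i<m$, the set $I_i$ is disjoint from them, and $q_i,p_{i+1}$ are the only vertices in them with a neighbor in $I_i$.}

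In view of \eqref{c2}, we need only compare the added vertices with each other. For $i\in\{\alpha,\beta,\gamma\}$, the vertices $v_1(z_i),v_2(z_i)$ lie in $B(z_i,2)$. So they are far from the corresponding vertices of the other two indices, and from $o_h(z_l),o_h(z_m)$ when $h\leq3$. When $h\geq4$, they are at distance at least two from $o_h(z_l),o_h(z_m)$ by \eqref{c1}. This proves \eqref{c4}.

\bigskip

Using Lemma~\ref{tripod}, fix
\begin{itemize}
\item a tripod in $G|D$ on $v_3(z_\alpha),v_3(z_\beta),v_3(z_\gamma)$, with center $x$;
\item for $i\in\{\alpha,\beta,\gamma\}$, a tripod in $G|J_i'$ on $p_i,q_i,v_2(z_i)$, with center $x_i$;
\item for every other $i$ with $l<i<m$, a path of $G|J_i$ from $p_i$ to $q_i$; and
\item a path of $G|F$ from $p_m$ to $q_l$.
\end{itemize}
For each $i$ with $l\leq i<m$, choose in addition a path $R_i$ from $q_i$ to $p_{i+1}$ with interior in $I_i$. By \eqref{c3} and \eqref{c4}, whatever the choice of the $R_i$, the vertices of all these paths and tripods induce a subdivision of $K_4$. Its vertices of degree three are $x,x_\alpha,x_\beta,x_\gamma$.

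The branches $x_\alpha x_\beta$, $x_\beta x_\gamma$ and $x_\gamma x_\alpha$ include $R_\alpha$, $R_\beta$ and $R_\gamma$, respectively. Each face through $x$ includes exactly one of these three branches. Since the parities of $R_\alpha,R_\beta,R_\gamma$ can be chosen freely, we can make these three faces odd. The result is an odd $K_4$. It is bad, because $R_\alpha,R_\beta,R_\gamma$ have length at least two.
\end{proof}

\section{Main Result}

We use Theorem~\ref{local} twice, first for Theorem~\ref{seven} and then for Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{seven}]
Let $G$ have no cycle of length three or five and contain no bad odd $K_4$. By Lemma~\ref{bipartite}, $\chi(Z)\leq2$ whenever there is a canopy over $Z$. By Lemma~\ref{balls}, the balls of radius $10$ in $G$ have chromatic number at most an absolute constant. Theorem~\ref{local} now bounds $\chi(G)$.
\end{proof}

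\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma$ be the constant of Theorem~\ref{seven}, and let $G$ be a triangle-free graph that contains no odd $K_4$. If there is a canopy over $Z$, then $G|Z$ has no cycle of length five by Lemma~\ref{five}. Hence $\chi(Z)\leq\sigma$ by Theorem~\ref{seven}. Lemma~\ref{balls} bounds the chromatic number of the balls of radius $10$ in terms of $\sigma$, and Theorem~\ref{local} completes the proof.
\end{proof}

A graph is \emph{t-perfect} if the convex hull of the incidence vectors of its stable sets is given by the following inequalities: $0\leq x_v\leq1$ for every vertex $v$; $x_u+x_v\leq1$ for every edge $uv$; and $\sum_{v\in V(C)}x_v\leq(|V(C)|-1)/2$ for every odd cycle $C$. Every t-minor of a t-perfect graph is t-perfect \cite{gerards}, and $K_4$ is not t-perfect. The two reductions in the next proof are known (see \cite{gerards,tperfect}); we include them because they are short.

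\begin{proof}[Proof of Corollary~\ref{tminor}]
For the first statement, by Theorem~\ref{seven} it suffices to show that every bad odd $K_4$ has $K_4$ as a t-minor. If the three branches at a vertex all have length at least two, a t-contraction at that vertex shortens each of them by one. Every face has zero or two even branches. So the even branches correspond to the edges of $K_4$ leaving a set $X$ of at most two vertices.

If $|X|=1$, we t-contract at the vertex of $X$. If $|X|=2$, then since the subdivision is bad, one of its two odd branches has length at least three. We t-contract at its two ends, one after the other. In all cases we reach a subdivision with six odd branches. A t-contraction at an interior vertex of a branch shortens it by two, and repeating this gives $K_4$.

Now let $G$ be t-perfect with no odd cycle of length less than $2k+1$. The vector with all entries $k/(2k+1)$ satisfies the inequalities above, so it is a convex combination of stable sets. It satisfies the inequality of every $(2k+1)$-cycle with equality, and hence so does each of these stable sets. In particular, some stable set meets every $(2k+1)$-cycle. Applying this with $k=1$ and then $k=2$, we can delete two stable sets from any t-perfect graph so that no cycle of length three or five remains. What is left has no $K_4$ t-minor, and the first statement applies.
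\end{proof}

Two questions remain. We do not know whether Theorem~\ref{main} holds with $c=3$, which would imply both Theorem~\ref{isk} and the triangle-free case of Theorem~\ref{catlin}. We also do not know whether the graphs that contain no odd $K_4$ have bounded chromatic number when triangles are allowed.

\end{document}
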